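\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\aall}{\forall^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Win}{Win}
\DeclareMathOperator{\Pre}{Pre}
\DeclareMathOperator{\Fol}{Fol}

\begin{document}

\title[Generic typing and the category quantifier]
{Generic typing of infinite trees\\ and elimination of the category quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Monadic second-order logic, infinite trees, Baire category,
quantifier elimination, inductive and coinductive types}

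\begin{abstract}
The category quantifier $\aall X$ asserts that a property holds for
comeager many sets $X$. It is known to add nothing to monadic second-order
logic over $(\omega,<)$. Whether the same is true over the full binary tree,
and whether the extended logic is decidable there, was left open by Mio,
Skrzypczak and Michalewski, who treated the properties recognized by game
automata.

Our first main result is an Elimination Theorem, which answers both
questions positively. One fixed scheme removes the quantifier from every
formula, with arbitrary parameters. The proof assembles the typing of an
infinite tree from finite partial typings, which resemble those in Leivant's treatment of
coinductive types. We also eliminate the stronger quantifier that refers to
category within a definable set of trees.

The second main result is that it is \textsc{ExpTime}-complete to decide
whether a nondeterministic parity automaton accepts a comeager set of trees,
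and likewise a meager one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivation: what holds of almost all trees}

A property of infinite objects may fail on some of them, and yet fail only
negligibly often. The two classical readings of ``negligible'' are measure
zero and first category, and H.~Friedman proposed a quantifier for each
(see \cite{Steinhorn}). The second reading needs no probabilistic
assumptions, and in verification it serves as a general definition of
fairness \cite{VV}. It is natural to ask whether it can be added to Rabin's
decidable monadic second-order ($\MSO$) theory of the binary tree
\cite{Rabin}.

That theory tolerates few additions. The quantifier ``for uncountably many
sets'' can be eliminated \cite{BKR}. But undecidability results from the
unbounding quantifier \cite{BPT}, from the measure quantifier over sets
\cite{MSM} or over branches \cite{BKS}, and from a predicate for any infinite
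Cantor--Bendixson rank \cite{CR}.

The case of category has remained unsettled. The quantifier can be
eliminated over $(\omega,<)$, and over the tree when it ranges over branches
\cite{MSM}. Its elimination for arbitrary sets of nodes was announced by
Michalewski and Mio \cite{MM}. The journal version, with Skrzypczak
\cite{MSM}, establishes this only for properties recognized by {\em game
automata}, a class that is not closed under union or intersection, and leaves
the general problem open.

The difficulty is one of delay. A set of trees is comeager when the second
player wins the Banach--Mazur game, in which two players take turns enlarging
a finite part of a tree. The run of a game automaton at a node is fixed by
the labels on the way to that node, so it can be produced as the tree is. A
nondeterministic automaton may need to see labels far ahead before choosing a
transition. Those labels call for further transitions, which need further
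labels, and the run never catches up. The part of the tree that awaits a run
is unbounded, and cannot be kept in the state of an automaton.

A related idea appears in Leivant's study of inductive and
coinductive data \cite[\S6.3]{Leivant}. To say that an infinite term has a
coinductive type seems to require a quantifier over infinite typings.
Leivant removes it by considering finite partial typings, expanded one leaf
at a time, and appealing to K\"onig's Lemma. We read the states of an
automaton as types and use similar expansions as the moves of a game, in which a
leaf carries both its type and the finitely many labels already promised
beyond it. Compactness alone no longer suffices, since a limit of partial
typings may violate the parity condition. The new step is to find at each
node one {\em stable} promise, which no further promise can improve. Wherever
a tree fulfills it, all other pending labels can be forgotten. If this
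happens infinitely often on every branch, K\"onig's Lemma cuts the tree into
finite stretches, and their partial typings fit together correctly.

We proceed as follows. In \S2 we fix notation and introduce {\em templates},
which are definable codes for certain comeager sets. Section 3 sets up the
game and its stable promises. Section 4 proves our first main result, the
{\em Elimination Theorem} \ref{thm:elim}, and \S5 extends it to category
within any definable set (Theorem \ref{thm:rel}). In \S6 we use finite
partial typings again to prove the other main result, Theorem
\ref{thm:exp}, which gives the exact complexity of deciding category. We
conclude with applications, among them that $\MSO$-definable uniformization,
which fails on the tree, does hold on a comeager set.

\section{Trees, types and category}

\subsection{Trees and patches}

{\em Nodes} are finite words over $\{0,1\}$, ordered by the prefix relation
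$\le$, with root $\eps$. The {\em cone} of $v$ is $C_v=\{u\mid u\ge v\}$. A
{\em tree} over a finite nonempty alphabet $A$ is a function from nodes to
$A$, and $T_A$ is the space of these trees, with the product topology. Given
$a\in A$ and labelings $s_0$ of $C_{v0}$ and $s_1$ of $C_{v1}$, we write
$a(s_0,s_1)$ for the resulting labeling of $C_v$.

A {\em patch at $v$} is a finite partial function from $C_v$ to $A$. A patch
at the root is {\em complete of height $n$} if its domain consists of the
nodes of length $<n$.

A set is {\em meager} if it is a countable union of nowhere dense sets, and
{\em comeager} if its complement is meager. ``Almost all'' will always mean
``comeager many.'' We use Baire's Theorem and the following standard facts
\cite[\S8]{Kechris}. A nonmeager set with the Baire property is comeager in
some basic open set, so a finite product of such sets is nonmeager. If
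$E\subseteq T_A$ is comeager, then almost every tree has all its subtrees
in $E$.

\subsection{Category quantifiers}

$\MSO$ is the logic of the structure of nodes, with the two successor
relations, whose quantifiers range over nodes and over sets of nodes. It
defines $\le$, the lexicographic order, and finiteness. A tuple of sets is a
tree over an alphabet $\{0,1\}^k$, and a tree over any alphabet is coded by a
tuple of sets. We therefore let variables range over trees.

The logic $\MSO+\aall$ has the additional formulas $\aall s\,\varphi(t,s)$,
stating of the parameter $t$ that $\{s\in T_A\mid\varphi(t,s)\}$ is comeager.
The {\em relativized} quantifier
\[
(\aall s:\psi(t,s))\;\varphi(t,s)
\]
states that $\{s\mid \psi(t,s)\wedge\neg\varphi(t,s)\}$ is meager in the
subspace $\{s\mid\psi(t,s)\}$. These quantifiers may be nested and mixed
freely with the ordinary ones.

\subsection{Types defined by automata}

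An {\em automaton} over $B\times A$ has a finite set $Q$ of states, an
initial state $q_I$, priorities $\Omega:Q\to\{0,\dots,d\}$, and sets of
transitions $\Delta(q,b,a)\subseteq Q\times Q$. By adding a rejecting state
we assume that these sets are nonempty. For a fixed parameter $t\in T_B$ we
write $\Delta_v(q,a)$ for $\Delta(q,t(v),a)$.

A {\em typing} (or run) of $s$ at $v$ is a function $r:C_v\to Q$ with
$(r(u0),r(u1))\in\Delta_u(r(u),s(u))$ for all $u\ge v$. It is {\em correct}
if on every branch the least priority that occurs infinitely often is even.
We let $\tp(s,v)$ be the set of values $r(v)$ of correct typings. It depends
only on the restriction of $s$ to $C_v$, and
\begin{equation}\label{eq:tp}
q\in\tp(s,v)\quad\text{iff}\quad
\Delta_v(q,s(v))\ \text{ meets }\ \tp(s,v0)\times\tp(s,v1).
\end{equation}
The pair $(t,s)$ is {\em accepted} if $q_I\in\tp(s,\eps)$. By Rabin's
Theorem, automata and $\MSO$ formulas define the same sets of trees, the
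translations are effective, and the truth of $\MSO$ sentences is decidable
\cite{Rabin,Thomas}.

\subsection{Templates}

\begin{defi}
A {\em template} is a pair $(P,z)$, where $z\in T_A$ and $P$ is a set of
nodes that meets every branch infinitely often. The {\em block} of $v\in P$
consists of the nodes $u\ge v$ for which there is no $w\in P$ with
$v<w\le u$. A tree $s$ {\em follows} the template if every branch has
infinitely many nodes $v\in P$ such that $s$ agrees with $z$ on the block
of $v$. We write $\Fol(P,z)$ for the set of these trees.
\end{defi}

Being a template and following it are both expressible in $\MSO$. Blocks are
finite, by K\"onig's Lemma.

\begin{lem}\label{lem:fol}
For every template, $\Fol(P,z)$ is comeager.
\end{lem}
\begin{proof}
Let $O_n$ be the set of trees $s$ for which every branch has a node $v\in P$
of length $\ge n$ on whose block $s$ agrees with $z$. For $s\in O_n$ finitely
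many such nodes serve all branches, by compactness, so $O_n$ is open. It is
dense, since it contains every tree that differs from $z$ at finitely many
nodes. Finally, $\Fol(P,z)=\bigcap_n O_n$.
\end{proof}

\subsection{Examples}

Templates adapt a classical description of category: a subset of $2^\omega$
is comeager iff, for some $z$ and some partition of $\omega$ into finite
intervals, it contains all sequences that agree with $z$ on infinitely many
intervals \cite[\S2.2]{BJ}. The direct analogue for trees asks for agreement
on entire bands of levels, which $\MSO$ cannot express. A template asks for
less, since each branch may find its agreements at its own depths. The
difference matters. Let $A=\{a,b\}$.

\begin{enumerate}
\item The set of trees with infinitely many $a$'s on every branch is
$\Fol(P,z)$, where $P$ contains all nodes and $z$ is constantly $a$.

\item The set of trees in which some level is labeled entirely by $a$ is open
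and dense, but contains no set $\Fol(P,z)$. Indeed, choose nodes of
$P\setminus\{\eps\}$ alternately on the leftmost and rightmost branches, so
that their blocks occupy disjoint sets of levels. Change $z$ to $b$ at all
nodes of these two branches outside the chosen blocks. The resulting tree
follows $(P,z)$ and has a $b$ on every level.
\end{enumerate}
Thus templates do not capture all comeager sets. We shall see that they
capture the definable ones.

\section{The expansion game}

\subsection{Parity games and signatures}

A {\em parity game} is a directed graph without dead ends, possibly of
infinite degree. Each position $x$ belongs to player $0$ or to player $1$ and
has a priority $\Omega(x)\in\{0,\dots,d\}$. Player $i$ wins an infinite play
if the least priority occurring infinitely often has the parity of $i$.

A {\em signature} is a tuple of ordinals indexed by $0,\dots,d$. We write
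$\le_k$ and $<_k$ for the lexicographic comparison of coordinates
$0,\dots,k$, and $\le$ for the well-ordering $\le_d$. We use determinacy in
the following standard form.

\begin{thm}[\cite{EJ,Walukiewicz}]\label{thm:sig}
The positions of a parity game are partitioned into the winning sets
$W_0,W_1$ of the two players, and there are maps $\sigma_i$ from $W_i$ to
signatures with the following property. Call an edge $x\to y$
{\em $i$-progressive} if $x,y\in W_i$ and
$\sigma_i(y)\le_{\Omega(x)}\sigma_i(x)$, strictly when
$\Omega(x)\not\equiv i \pmod 2$. If $x\in W_i$ belongs to player $i$, then
some edge from $x$ is $i$-progressive. If it belongs to the other player,
then all edges from $x$ are.
\end{thm}

An {\em $i$-jump} is a step from $x\in W_i$ to any $y\in W_i$ with
$\sigma_i(y)\le\sigma_i(x)$. It need not follow an edge.

\begin{lem}\label{lem:jump}
Consider an infinite sequence of consecutive steps, each taken as an
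$i$-progressive edge or as an $i$-jump, and including infinitely many edges.
The least priority $k$ that occurs infinitely often at the sources of the
edges has the parity of $i$.
\end{lem}
\begin{proof}
From some point on all edges have sources of priority $\ge k$, so no step
increases $\sigma_i$ with respect to $\le_k$. If $k\not\equiv i$, then
infinitely many steps decrease it strictly, which is impossible.
\end{proof}

\subsection{Expanding a partial typing}

Fix an automaton over $B\times A$ and a parameter $t\in T_B$. In the
{\em expansion game}, player $0$ expands a leaf of a partial typing and
player $1$ selects the leaf to be expanded next. Both may make promises about
the tree being typed.\footnote{Interleaving a Banach--Mazur game with the
construction of a witness is the classical technique of unfolding
\cite[\S21]{Kechris}. It is combined with acceptance games in
\cite{MM,MSM}.}
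Below, $v$ is a node, $q,q_0,q_1$ are states, and $p,p'$ are patches at $v$.
There are three kinds of positions, all of priority $\Omega(q)$.
\begin{enumerate}
\item At $\pos{v,q,p}_1$, player $1$ chooses $p'\supseteq p$ and moves to
$\pos{v,q,p'}_0$.
\item At $\pos{v,q,p}_0$, player $0$ chooses $p'\supseteq p$ with
$v\in\dom p'$, and a transition $(q_0,q_1)\in\Delta_v(q,p'(v))$, and moves to
$\pos{v,q,q_0,q_1,p'}$.
\item At $\pos{v,q,q_0,q_1,p}$, player $1$ chooses $j\in\{0,1\}$ and moves to
$\pos{vj,\,q_j,\,p{\restriction}C_{vj}}_1$.
\end{enumerate}
The choice $p'=p$ is permitted, provided in (2) that $v\in\dom p$. Fix $W_i$
and $\sigma_i$ for this game by Theorem \ref{thm:sig}.

\subsection{Stable patches}

We assess a patch for player $i$ at the moment when the {\em other} player is
about to enlarge it. Put
\[
c_i(v,q,p)=
\begin{cases}
\sigma_i(\pos{v,q,p}_{1-i}) & \text{if } \pos{v,q,p}_{1-i}\in W_i,\\
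\infty & \text{otherwise,}
\end{cases}
\]
where $\infty$ exceeds all signatures.

\begin{lem}\label{lem:stable}
For every node $v$ there are a patch $p_v$ at $v$, and patches
$p_v^{q,i}\subseteq p_v$ for $q\in Q$ and $i\in\{0,1\}$, such that:
\begin{enumerate}
\item $c_i(v,q,p_v^{q,i})\le c_i(v,q,p)$ for all patches $p\supseteq p_v$
at $v$;
\item for every $q$ there is an $i$ with $c_i(v,q,p_v^{q,i})<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with the empty patch and treat the finitely many pairs $(q,i)$ in turn.
Among the extensions of the current patch choose one that minimizes
$c_i(v,q,\cdot)$. Call it $p_v^{q,i}$, and make it the current patch. Let
$p_v$ be the last patch obtained. Every $p\supseteq p_v$ was a candidate at
each step, which gives (1).

If $\pos{v,q,p_v}_1\in W_0$, then (2) holds with $i=0$, by (1). Otherwise that
position is in $W_1$, and so has a successor $\pos{v,q,p}_0\in W_1$ with
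$p\supseteq p_v$. Then (2) holds with $i=1$, again by (1).
\end{proof}

We fix these patches, and call $p_v$ the {\em stable patch} at $v$. The
position $\pos{v,q,p_v^{q,i}}_{1-i}$ is the {\em $i$-anchor} for $(v,q)$. Let
$Q_v$ be the set of states $q$ for which the $0$-anchor for $(v,q)$ is in
$W_0$. By (2), for $q\notin Q_v$ the $1$-anchor is in $W_1$.

\section{Matching generic typing and actual typing}

\subsection{Recurrent trees}

\begin{defi}
A tree $s$ {\em matches at $v$} if $p_v\subseteq s$. It is {\em recurrent} if
it matches at infinitely many nodes of every branch.
\end{defi}

\begin{lem}\label{lem:rec}
There is a template all of whose followers are recurrent. In particular,
almost all trees are recurrent.
\end{lem}
\begin{proof}
Choose $0=n_0<n_1<\cdots$ so that, for each $v$ of length $n_k$, all nodes in
$\dom p_v$ have length $<n_{k+1}$. Let $P$ consist of the nodes whose length
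is some $n_k$. For $v\in P$ the domain of $p_v$ lies in the block of $v$. The
blocks are disjoint, so some tree $z$ extends all these patches. A tree that
agrees with $z$ on the block of $v$ matches at $v$. The last claim follows by
Lemma \ref{lem:fol}.
\end{proof}

\subsection{Typing a recurrent tree}

Let $s$ be recurrent. For a node $u$, let $N(u)$ be the set of minimal nodes
$w>u$ at which $s$ matches. Every branch through $u$ meets $N(u)$. By
K\"onig's Lemma the {\em stretch}
\[
S_u=\{x\mid u\le x\le w\text{ for some }w\in N(u)\}
\]
is therefore finite. Let $e_u$ be the restriction of $s$ to
\[
S_u\;\cup\;\dom p_u\;\cup\bigcup_{w\in N(u)}\dom p_w .
\]
This is a patch at $u$.

\begin{prop}\label{prop:type}
If $s$ is recurrent and matches at $v$, then $\tp(s,v)=Q_v$.
\end{prop}
\begin{proof}
Suppose $s$ matches at $u$, and consider a play from an $i$-anchor at $u$.
The anchor's patch is included in $p_u$, hence in $e_u$. So player $1-i$, who
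moves first, may enlarge it to $e_u$. After that move, the patch of any later
position at a node $x$ includes $e_u{\restriction}C_x$. This has two
consequences.
\begin{itemize}
\item[(a)] At each $x\in S_u$ the letter in the patch is $s(x)$.
\item[(b)] If the play reaches $\pos{w,q',p'}_{1-i}\in W_i$ with $w\in N(u)$,
then $p'\supseteq p_w$. By Lemma \ref{lem:stable}(1) there is an $i$-jump
from this position to the $i$-anchor for $(w,q')$.
\end{itemize}
Note that $p'$ may contain promises of player $i$ that disagree with $s$. The
jump discards them.

Suppose $q\in Q_v$. We build a typing $r$ with $r(v)=q$, one stretch at a
time. A stage begins at a matching node $u$ with $r(u)\in Q_u$, initially
$u=v$. Start from the $0$-anchor for $(u,r(u))$, which is in $W_0$. Let
player $1$ enlarge the patch to $e_u$ and make no later enlargement in this
stage. Let player $0$ use $0$-progressive edges. We explore both directions at
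every node, and stop at the positions $\pos{w,q',p'}_1$ with $w\in N(u)$. All
edges used are $0$-progressive. The states encountered define $r$ on $S_u$,
and by (a) the transitions are legal for $s$. By (b) we may jump, at each
$w\in N(u)$, to the $0$-anchor for $(w,r(w))$. In particular $r(w)\in Q_w$,
and the next stage can begin at $w$.

The stages define $r$ on all of $C_v$. Each branch gives rise to a sequence of
$0$-progressive edges and $0$-jumps, in which each node $x$ of the branch
contributes three edges, with sources of priority $\Omega(r(x))$. By Lemma
\ref{lem:jump} the typing is correct. So $q\in\tp(s,v)$.

Suppose now that $q\notin Q_v$, and let $r$ be any typing of $s$ at $v$ with
$r(v)=q$. We build a branch on which $r$ fails. A stage begins at a matching
node $u$ such that the $1$-anchor for $(u,r(u))$ is in $W_1$, initially
$u=v$. From that anchor, let player $0$ enlarge the patch to $e_u$, make no
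later enlargement in this stage, and always choose the transition used
by $r$. These moves are legal by (a). Let player $1$ use $1$-progressive
edges. Then all edges used are $1$-progressive, and the play reaches a
position $\pos{w,r(w),p'}_0$ with $w\in N(u)$. By (b) we may jump to the
$1$-anchor for $(w,r(w))$ and begin the next stage. By Lemma \ref{lem:jump},
the least priority that $r$ takes infinitely often on the resulting branch is
odd. So $q\notin\tp(s,v)$.
\end{proof}

\begin{cor}\label{cor:local}
Every recurrent tree $s$ has a finite part $e$ such that
$\tp(s',\eps)=\tp(s,\eps)$ for all recurrent $s'\supseteq e$.
\end{cor}
\begin{proof}
Take $e=e_\eps$, with $N(\eps)$ and $S_\eps$ defined from $s$. Both trees
match at each $w\in N(\eps)$, so both have the set of types $Q_w$ there. They
agree on $S_\eps$, so \eqref{eq:tp} gives the same types at the root.
\end{proof}

In particular, definable sets of trees have the Baire property. That much is
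known, through their description as $\mathcal R$-sets \cite{GMMS}. What we
need is the special form of the exceptional set.

\subsection{An Elimination Theorem}

\begin{thm}[Elimination Theorem]\label{thm:elim}
Let $\varphi(t,s)$ be an $\MSO$ formula, $t$ any tree, and
$L=\{s\in T_A\mid\varphi(t,s)\}$. The following are equivalent:
\begin{enumerate}
\item $L$ is comeager.
\item $\Fol(P,z)\subseteq L$ for some template $(P,z)$.
\end{enumerate}
Consequently, every formula of $\MSO+\aall$ is effectively equivalent over the
binary tree to an $\MSO$ formula, and the $\MSO+\aall$ theory of the tree is
decidable.
\end{thm}
\begin{proof}
Take an automaton for $\varphi$, and its stable patches for the parameter $t$.
We pass through a third condition:
\begin{enumerate}\setcounter{enumi}{2}
\item Every recurrent tree is in $L$.
\end{enumerate}

\noindent\underline{(1) implies (3):}
Suppose $s\notin L$ is recurrent, and let $e$ be as in Corollary
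\ref{cor:local}. No recurrent extension of $e$ is in $L$. By Lemma
\ref{lem:rec}, $L$ is meager in the nonempty open set of extensions of $e$, and
so is not comeager.

\smallskip\noindent\underline{(3) implies (2):}
By Lemma \ref{lem:rec}.

\smallskip\noindent\underline{(2) implies (1):}
By Lemma \ref{lem:fol}.

\smallskip
Thus $\aall s\,\varphi(t,s)$ is equivalent to the $\MSO$ formula
\begin{equation}\label{eq:scheme}
\exists P\,\exists z\;\bigl[\,(P,z)\text{ is a template}\;\wedge\;
\forall s\,\bigl(s\in\Fol(P,z)\to\varphi(t,s)\bigr)\bigr].
\end{equation}
We remove all category quantifiers in this way, innermost first. Decidability
then follows from Rabin's Theorem.
\end{proof}

The automaton and the game occur only in the proof. The scheme
\eqref{eq:scheme} is the same for all $\varphi$ and mentions $\varphi$ once.
For quantifiers over single sets the translation therefore has linear size.

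\section{Category within a definable set}

A definable set of trees may itself be meager, as is the set of codes of
branches, or of strategies in a game on the tree. The quantifier $\aall$ then
says nothing about its typical members. We reduce the relativized quantifier
to $\aall$ by a definable map that preserves category.

\subsection{Local product structure}

Fix an $\MSO$ formula $\psi(t,s)$, an automaton for it, and a parameter $t$.
Let $S=\{s\mid\psi(t,s)\}$, which we assume nonempty, and let $K$ be its
closure. Since $S$ is dense in $K$, a subset of $S$ is nowhere dense in $S$ iff
it is nowhere dense in $K$. The same then holds for meagerness.

Let $K_{v,q}$ be the closure of the set of labelings $s$ of $C_v$ with
$q\in\tp(s,v)$. So $K=K_{\eps,q_I}$. For $\rho\subseteq Q$ let
$K_{v,\rho}=\bigcup_{q\in\rho}K_{v,q}$, and for a labeling $s$ of $C_v$ let
$\kappa(s)=\{q\mid s\in K_{v,q}\}$. Closure commutes with finite unions and
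products, so \eqref{eq:tp} yields
\begin{equation}\label{eq:kappa}
q\in\kappa(a(s_0,s_1))\quad\text{iff}\quad
\Delta_v(q,a)\ \text{ meets }\ \kappa(s_0)\times\kappa(s_1).
\end{equation}
Since the finitely many sets $K_{v,q}$ are closed,
\begin{equation}\label{eq:semi}
\kappa(s')\subseteq\kappa(s)\quad\text{for all $s'$ sufficiently near $s$.}
\end{equation}

A {\em tag} is a pair $\lambda=(\rho,\tau)$ of subsets of $Q$. Let
$U_{v,\lambda}$ be the interior, relative to $K_{v,\rho}$, of the set
$\{s\in K_{v,\rho}\mid\kappa(s)=\tau\}$. The tag is {\em initial} if
$\rho=\{q_I\}$ and $U_{\eps,\lambda}\ne\emptyset$. A {\em split of $\lambda$ at
$v$} is a triple $(a,\lambda_0,\lambda_1)$ whose {\em product}
$a(U_{v0,\lambda_0},U_{v1,\lambda_1})$ is a nonempty relatively open subset of
$U_{v,\lambda}$.

\begin{lem}\label{lem:split}
The union of the sets $U_{\eps,\lambda}$ with $\lambda$ initial is dense in $K$.
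The union of the products of the splits of $\lambda$ at $v$ is dense in
$U_{v,\lambda}$.
\end{lem}
\begin{proof}
In a nonempty open subset of $K$ choose $s$ with $|\kappa(s)|$ least. By
\eqref{eq:semi}, $\kappa$ is constant near $s$ in $K$. This proves the first
claim.

For the second, let $\lambda=(\rho,\tau)$ and let $O$ be a nonempty open subset
of $U_{v,\lambda}$. Then $O$ is open in $K_{v,\rho}$. Choose
$s=a(s_0,s_1)\in O$ with $|\kappa(s_0)|+|\kappa(s_1)|$ least. Put
$\tau_j=\kappa(s_j)$ and
\[
\rho_0=\{q_0\mid (q_0,q_1)\in\Delta_v(q,a)
\text{ for some }q\in\rho\text{ and }q_1\in\tau_1\}.
\]
Define $\rho_1$ symmetrically, and let $\lambda_j=(\rho_j,\tau_j)$ and
$U_j=U_{vj,\lambda_j}$. We show that $(a,\lambda_0,\lambda_1)$ is a split whose
product contains $s$.

By \eqref{eq:kappa}, $y\in K_{v0,\rho_0}$ iff $a(y,s_1)\in K_{v,\rho}$. In
particular $s_0\in K_{v0,\rho_0}$. If $y\in K_{v0,\rho_0}$ is near $s_0$, then
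$a(y,s_1)\in O$ and $\kappa(y)\subseteq\tau_0$, so $\kappa(y)=\tau_0$ by the
choice of $s$. Thus $s_0\in U_0$, and likewise $s_1\in U_1$.

By \eqref{eq:kappa}, every $s'\in a(U_0,U_1)$ has $\kappa(s')=\kappa(s)=\tau$,
and so lies in $K_{v,\rho}$. Let $a(y_0,y_1)\in K_{v,\rho}$ be near such
an $s'$. Then $\kappa(y_1)\subseteq\tau_1$ by \eqref{eq:semi}, whence
$y_0\in K_{v0,\rho_0}$ by \eqref{eq:kappa}. As $U_0$ is open in $K_{v0,\rho_0}$,
we get $y_0\in U_0$. Likewise $y_1\in U_1$. So $a(U_0,U_1)$ is an open subset of
$K_{v,\rho}$ on which $\kappa$ equals $\tau$. It is therefore an open subset of
$U_{v,\lambda}$.
\end{proof}

\subsection{Representing a closed set by unrestricted trees}

Let $\Lambda$ be the finite alphabet of pairs consisting of a tag and a triple
$(a,\lambda_0,\lambda_1)$. Fix orderings of the tags and of the triples. We
read a tree $x\in T_\Lambda$ as a supply of proposals, and obtain from it tags
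$\lambda(v)$ and a tree $f(x)\in T_A$.
\begin{itemize}
\item $\lambda(\eps)$ is the tag in $x(\eps)$ if that tag is initial, and
otherwise the first initial tag.
\item At $v$ we take the triple in $x(v)$ if it is a split of $\lambda(v)$
at $v$, and otherwise the first such split. Its components are $f(x)(v)$,
$\lambda(v0)$ and $\lambda(v1)$.
\end{itemize}
Each $U_{v,\lambda(v)}$ is nonempty, so the default choices exist by Lemma
\ref{lem:split}.

\begin{prop}\label{prop:transfer}
The function $f$ maps $T_\Lambda$ into $K$. A set $D\subseteq K$ is meager in
$K$ iff $f^{-1}(D)$ is meager in $T_\Lambda$.
\end{prop}
\begin{proof}
A complete patch $c$ over $\Lambda$, of height $n\ge1$, determines the letters
of $f(x)$ at lengths $<n$ and the tags at length $n$. Let $V(c)$ be the set of
trees with those letters whose restriction to $C_v$ is in $U_{v,\lambda(v)}$
for each $v$ of length $n$. For the empty patch let $V(\emptyset)=K$.
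Proposals at different nodes can be made independently. So Lemma
\ref{lem:split} gives, by induction on the height, that each $V(c)$ is nonempty
and open in $K$. It also gives that the sets $V(c')$, for the extensions $c'$
of $c$ of any fixed height, are subsets of $V(c)$ with dense union. As $K$ is
closed, it follows that $f(x)\in K$.

We shall use the following observation.
\begin{itemize}
\item[($*$)] If $O\subseteq V(c)$ is nonempty and open in $K$, then $c$ has a
proper complete extension $c'$ such that $V(c')\subseteq O$ and $f(x)\in O$ for
all $x\supseteq c'$.
\end{itemize}
To see this, shrink $O$ to the nonempty set of members of $K$ that extend some
complete patch over $A$, of a height $m$ exceeding that of $c$. Some
$c'\supseteq c$ of height $m$ has $V(c')$ meeting $O$. The letters determined
by $c'$ are then those of that patch, so $c'$ is as required.

If $D$ is nowhere dense in $K$, then each $V(c)$ has a nonempty open subset
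disjoint from $D$, so $f^{-1}(D)$ is nowhere dense by ($*$). Hence preimages of
meager sets are meager.

Conversely, suppose $f^{-1}(D)$ is disjoint from $\bigcap_{k\ge1}E_k$, where
the $E_k$ are open and dense. Let $F_0=\{\emptyset\}$. Call a complete patch
{\em eligible at stage $k$} if it properly extends a member of $F_{k-1}$ and
all trees extending it are in $E_k$. Let $F_k$ be a maximal family of eligible
patches whose sets $V(c)$ are pairwise disjoint.

By induction, $G_k=\bigcup_{c\in F_k}V(c)$ is dense in $K$. Otherwise some
nonempty open $O\subseteq V(c)$, with $c\in F_{k-1}$, misses $G_k$. The patch
$c'$ given by ($*$) has an eligible extension, since $E_k$ is open and dense,
and this contradicts maximality.

If $s\in\bigcap_kG_k$, then for each $k$ there is exactly one $c_k\in F_k$ with
$s\in V(c_k)$. By disjointness these patches form a strictly increasing chain.
Its union $x$ is in $\bigcap_kE_k$ and has $f(x)=s$, so $s\notin D$. Thus $D$
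is meager in $K$.
\end{proof}

\subsection{Elimination of the relativized quantifier}

\begin{thm}[Relativized Elimination]\label{thm:rel}
Every formula of $\MSO$ with relativized category quantifiers is effectively
equivalent over the binary tree to an $\MSO$ formula.
\end{thm}
\begin{proof}
It suffices to treat $(\aall s:\psi)\,\varphi$ with $\psi,\varphi$ in $\MSO$.
The relation $q\in\tp(s,v)$ is definable from $t$. Closure, relative interior
and relative openness are expressed by quantifying over finite sets of nodes
on which two trees agree. So each of the finitely many statements
``$\lambda$ is initial'' and ``$(a,\lambda_0,\lambda_1)$ is a split of
$\lambda$ at $v$'' is an $\MSO$ formula in $t$ and $v$. Quantifying over the
assignment of tags, we define the graph of $f$ in $\MSO$, uniformly in $t$.

Apply Proposition \ref{prop:transfer} to
$D=\{s\mid\psi\wedge\neg\varphi\}$. It shows that the given formula is
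equivalent to
\[
\neg\exists s\,\psi(t,s)\;\;\vee\;\;
\aall x\,\bigl(\psi(t,f(x))\to\varphi(t,f(x))\bigr),
\]
where $x$ ranges over $T_\Lambda$. Theorem \ref{thm:elim} removes the remaining
quantifier.
\end{proof}

\section{Computational complexity}

The scheme \eqref{eq:scheme} decides whether a given automaton accepts almost
all trees, but its alternation of quantifiers is costly. We now give an optimal
procedure. It tracks the values that a fixpoint computation takes on nonmeager
sets, much as the algorithm for measure in \cite{NPS} tracks their
distribution. In this section there is no parameter, and we identify labelings
of cones with trees.

\subsection{Generic values}

\begin{defi}
A function $h$ from $T_A$ to a finite set $M$ is {\em compositional} if each
$h^{-1}(m)$ has the Baire property, and there is a {\em table} of operations
$\delta_a:M^2\to M$ with $h(a(s_0,s_1))=\delta_a(h(s_0),h(s_1))$. A value $m$ is
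{\em generic} if $h^{-1}(m)$ is nonmeager. We write $G(h)$ for the set of
generic values.
\end{defi}

Almost every tree has generic values at all its subtrees. Also, take a finite
term built from letters, and assign generic values to its leaves. The trees
obtained by substituting, at each leaf, a tree with the assigned value form a
nonmeager set.

\begin{lem}\label{lem:gen}
Let $h$ and $h'$ be compositional with the same table.
\begin{enumerate}
\item $G(h)$ is the closure of any one of its elements under the table.
\item If $G(h)$ meets $G(h')$, then $h=h'$ almost everywhere.
\end{enumerate}
\end{lem}
\begin{proof}
By the preceding remark, $G(h)$ is closed under the table. Say that a complete
patch $p$ of height $n$ {\em forces} $m$ if $h=m$ on almost all extensions
of $p$. In that case, evaluating $p$ with any generic values at the nodes of
length $n$ gives $m$, again by the remark. Every generic value is forced by
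some patch. Placing one and the same generic value at all those nodes
gives (1).

For (2), we have $G(h)=G(h')$ by (1). Almost every $s$ extends a patch that
forces $h(s)$, and has $h'$-values in $G(h)$ at all its subtrees. Evaluating
that patch shows $h'(s)=h(s)$.
\end{proof}

\subsection{Adding an inductive definition}

We next define finitely many types by simultaneous induction from given ones.
As in \cite[\S6.3]{Leivant}, membership is witnessed by a finite derivation
from statements about the given types.

Let $h:T_A\to M$ be compositional with table $\delta$, let $\Gamma$ be a finite
set, and let $\eta_a:M^2\times(2^\Gamma)^2\to2^\Gamma$ be monotone in its last
two arguments. Let $X:T_A\to2^\Gamma$ be the least solution of
\[
X(a(s_0,s_1))=\eta_a\bigl(h(s_0),h(s_1),X(s_0),X(s_1)\bigr).
\]
Together, $\delta$ and $\eta$ form a table on $M\times2^\Gamma$. Let $H$ be the
closure of $G(h)\times\{\emptyset\}$ under it.

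\begin{lem}\label{lem:ind}
The function $(h,X)$ is compositional. Any $(m,Y)\in H$ with $|Y|$ maximum is
one of its generic values.
\end{lem}
\begin{proof}
Let $X_0=\emptyset,X_1,\dots$ be the finite iterates of the equation. They
increase, and their union is a solution because $\Gamma$ is finite. So the
union is $X$, and the preimages of its values have the Baire property. This
proves the first claim.

The pair $(h,X_n)(s)$ is obtained by evaluating the first $n$ levels of $s$,
with values of the form $(h(s'),\emptyset)$ for the subtrees $s'$ at depth $n$.
Since $X(s)=X_n(s)$ for some $n$, we have $(h,X)(s)\in H$ for almost all $s$.

Now $(m,Y)$ is the value of a finite term with leaves in
$G(h)\times\{\emptyset\}$. Substituting trees with the indicated $h$-values
gives a nonmeager set on which $h=m$ and, by monotonicity, $X\supseteq Y$. On
almost all of this set $(h,X)$ lies in $H$, and there $X=Y$ by maximality.
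\end{proof}

\subsection{Solving the acceptance game on almost all trees}

Fix an automaton over $A$, and let $\Gamma$ be the disjoint union of $Q$ and
$Q^2$. The {\em acceptance game} on $s$ has positions $(v,\gamma)$ with
$\gamma\in\Gamma$. At $(v,q)$, of priority $\Omega(q)$, player $0$ moves to some
$(v,(q_0,q_1))$ with $(q_0,q_1)\in\Delta(q,s(v))$. That position has priority
$d$, and from it player $1$ moves to $(v0,q_0)$ or $(v1,q_1)$. Player $0$ wins
from $(v,q)$ iff $q\in\tp(s,v)$.

A {\em region} is a function $Z:T_A\to2^\Gamma$. In the game on $s$ it denotes
the set of $(v,\gamma)$ such that $\gamma\in Z(s')$, where $s'$ is the subtree
at $v$. It is a {\em subgame} if, for all $s$, each position of $Z$ has a
successor in $Z$. Within a subgame $Z$, we write $\Win_j(Z)$ for the winning set
of player $j$, and $\Pre_j(W)$ for the set of positions from which $j$ can force
the next position to be in $W$. The {\em $j$-attractor} of $Y$ is the least $X$
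with $X=Y\cup\Pre_j(X)$; its complement in $Z$ is a subgame. These operations
take regions to regions, since a play from $v$ stays in $C_v$.

\begin{prop}\label{prop:solve}
Let $h$ be compositional, and let $Z$ be a subgame given as a function of $h$.
For each player $j$ the function $(h,\Win_j(Z))$ is compositional. A table and a
generic value for it can be computed from a table and a generic value for $h$.
\end{prop}
\begin{proof}
We use downward induction on a number $k$ such that all priorities in $Z$ are
$\ge k$. For $k=d+1$ the subgame is empty. Otherwise let $i$ be the player with
the parity of $k$. The two winning sets partition $Z$, so it suffices to treat
$j=1-i$. Define regions as in Zielonka's algorithm, starting from
$R_0=\emptyset$:
\begin{align*}
Y_n&=\text{the $i$-attractor, in $Z\setminus R_n$, of its positions of
priority $k$},\\
D_n&=\Win_j\bigl(Z\setminus(R_n\cup Y_n)\bigr),\\
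R_{n+1}&=\text{the $j$-attractor, in $Z$, of $R_n\cup D_n$}.
\end{align*}
In any parity game these sets satisfy
$R_n\subseteq R_{n+1}\subseteq\Win_j(Z)$, and $R_n=R_{n+1}$ implies
$R_n=\Win_j(Z)$ \cite{Zielonka}. On a particular tree the iteration may have to
be continued transfinitely. We show that $|\Gamma|$ rounds suffice on almost
all trees.

First, every $R_n$ satisfies, in $Z$, the equation
\begin{equation}\label{eq:pre}
R=\Pre_j(R).
\end{equation}
For $R_0$ this holds because $Z$ has no dead ends. The attractor $R_{n+1}$
contains $\Pre_j(R_{n+1})$. For the reverse inclusion, the positions of $R_n$
are covered by induction on $n$, and the newly attracted ones by definition. A
position of $D_n$ that belongs to $j$ has a successor in $D_n$. One that belongs
to $i$ has no successor in $Y_n$, so all its successors in $Z$ lie in
$R_n\cup D_n$. This proves \eqref{eq:pre}. The region $\Win_j(Z)$ satisfies
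\eqref{eq:pre} as well.

Equation \eqref{eq:pre} determines the value of $R$ on $a(s_0,s_1)$ from $a$ and
the values of $(h,R)$ on $s_0,s_1$: first for the elements of $Q^2$, and then
for those of $Q$. So {\em all} the functions $(h,R_n)$, and $(h,\Win_j(Z))$, obey
one table, which we can compute. The same two-step evaluation puts the
definition of an attractor in the form required by Lemma \ref{lem:ind}.

Suppose $(h,R_n)$ is compositional with a known generic value, as is the case
for $n=0$. Lemmas \ref{lem:gen}(1) and \ref{lem:ind} give the same for
$(h,R_n,Y_n)$. The induction hypothesis for $k+1$ gives it for
$(h,R_n,Y_n,D_n)$, and the two lemmas give it for $(h,R_n,Y_n,D_n,R_{n+1})$.
Projecting, we obtain the Baire property and a generic value for
$(h,R_{n+1})$, whose table we already have.

Let $b_n$ be the largest $|Y|$ with $(m,Y)\in G(h,R_n)$ for some $m$. Then
$0=b_0\le b_1\le\dots\le|\Gamma|$, so $b_n=b_{n+1}$ for some $n\le|\Gamma|$.
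Take $(m,Y)\in G(h,R_n)$ with $|Y|=b_n$. On the nonmeager set where
$(h,R_n)=(m,Y)$ we have $R_{n+1}\supseteq Y$, and $|R_{n+1}|\le b_n$ almost
everywhere. Hence $(m,Y)\in G(h,R_{n+1})$. By Lemma \ref{lem:gen}(2),
$R_n=R_{n+1}$ almost everywhere. For almost every $s$ this equality holds at
all subtrees, and then $R_n=R_{|\Gamma|}=\Win_j(Z)$ in the game on $s$. So
$(h,\Win_j(Z))$ agrees almost everywhere with $(h,R_{|\Gamma|})$, from which it
inherits the Baire property and the generic values.
\end{proof}

\subsection{A Complexity Theorem}

\begin{thm}[Complexity of category]\label{thm:exp}
It is \textsc{ExpTime}-complete to decide whether the set of trees accepted by a
nondeterministic parity automaton is comeager. The same holds for deciding
whether it is meager.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:solve} with $h$ constant and $Z$ the whole game, and
generate all generic values of $\Win_0(Z)$ by Lemma \ref{lem:gen}(1). The
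accepted set is comeager iff all these values contain $q_I$, and meager iff none
does.

We may assume $d\le|Q|$. The recursion has depth $d+1$, and each call makes
$|\Gamma|$ recursive calls. Every function considered is a tuple of $O(d+1)$
regions, and so has $2^{O((d+1)|\Gamma|)}$ possible values. Computing a table, or
a closure under it, takes time polynomial in that number and in the size of the
automaton. The total time is exponential.

For hardness we use the \textsc{ExpTime}-complete problem of whether a
nondeterministic automaton on finite binary trees accepts all of them
\cite{Seidl,TATA}. Let $A$ consist of its binary symbols and its leaf symbols.
Given $s\in T_A$, cut each branch at its first leaf symbol. The result is finite
for an open dense set of $s$, and each finite tree results from a nonempty open
set. Let $L$ be the set of $s$ for which the result is finite and accepted. A
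parity automaton of polynomial size recognizes $L$, by simulating the given
automaton with an odd priority until the cut. The set $L$ is comeager iff all
finite trees are accepted.

Finally, let $L'$ be the set of trees whose subtrees at the nodes $0^n1$ all lie
in $L$. It too has an automaton of polynomial size. If all finite trees are
accepted, then $L'$ is comeager. Otherwise $L$ misses a nonempty open set, and
$L'$ is nowhere dense. Since \textsc{ExpTime} is closed under complement,
meagerness is hard as well.
\end{proof}

\section{Applications and further developments}

Elimination holds for all values of the parameters. So every labeled tree with a
decidable $\MSO$ theory has a decidable theory with category quantifiers,
relativized or not. The same is true of a structure whose universe and relations
are $\MSO$-definable in such a tree, since we may relativize to the subsets of
its universe. This covers the order of the rationals and, by quantifying over its
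subsets, the theory of all countable linear orders.

Without parameters one patch suffices. This is a counterpart for trees of the
description of large regular sets of $\omega$-words by recurring factors
\cite{Staiger}. For a patch $p$ at the root, let $\mathrm{Rec}(p)$ be the
comeager, $\MSO$-definable set of trees in which every branch has infinitely many
nodes whose subtree extends $p$.

\begin{cor}\label{cor:one}
A set of trees defined in $\MSO$ without parameters is comeager iff it contains
$\mathrm{Rec}(p)$ for some patch $p$.
\end{cor}
\begin{proof}
The moves of the expansion game no longer depend on $v$, once patches are
translated to the root. Apply Theorem \ref{thm:sig} to the game with $v$ omitted.
The signatures obtained are invariant under translation, so the patches of Lemma
\ref{lem:stable} can be chosen as translates of those at the root. The recurrent
trees then form $\mathrm{Rec}(p_\eps)$, and we use condition (3) in the proof of
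Theorem \ref{thm:elim}.
\end{proof}

Gurevich and Shelah showed that a definable relation on trees need not contain a
definable function with the same domain \cite{GS}. The obstruction turns out to be
confined to a meager set.

\begin{cor}[Generic uniformization]
For every $\MSO$ formula $\varphi(s,y)$ with no other free variables there are a
patch $p$ and a continuous $\MSO$-definable function $g$, with domain
$\{s\in\mathrm{Rec}(p)\mid\exists y\,\varphi(s,y)\}$, such that
$\varphi(s,g(s))$ holds throughout that domain.
\end{cor}
\begin{proof}
Project an automaton for $\varphi$ to one for $\exists y\,\varphi$. A correct
typing from $q_I$ yields a witness $y$, by taking at each node the first letter
that permits the transition used. So it suffices to select such a typing. Choose
translation-invariant patches as in Corollary \ref{cor:one}, with $p=p_\eps$. Then
$Q_v=Q_\eps$ for all $v$, and the $0$-anchor for $(v,q)$, with $q\in Q_\eps$, has a
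signature $\sigma(q)$ independent of $v$.

Let $s$ be recurrent and accepted, and let $s$ match at $u$. Call a partial typing
$r$ of $S_u$, with $r(u)\in Q_\eps$, {\em descending} if for every $w\in N(u)$ we
have $r(w)\in Q_\eps$ and $\sigma(r(w))\le_k\sigma(r(u))$, strictly for odd $k$.
Here $k$ is the least $\Omega(r(x))$ with $u\le x<w$. One stage in the proof of
Proposition \ref{prop:type} provides a descending typing for each prescribed
$r(u)\in Q_\eps$. Being descending is expressible in $\MSO$, since it refers to a
fixed finite set of permitted triples $(r(u),k,r(w))$.

Order the partial typings of a finite stretch lexicographically. On $S_\eps$ take
the first one with $q_I$ at the root and states of $Q_\eps$ on $N(\eps)$. It
exists by Proposition \ref{prop:type}, as $s$ is accepted. On each later stretch
take the first descending typing that starts with the state already assigned. The
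union is correct, by the argument of Lemma \ref{lem:jump}. These requirements are
expressible in $\MSO$ and determine the typing uniquely. Each of its values
depends on finitely many labels of $s$, which gives continuity.
\end{proof}

Two quantitative questions remain. Theorem \ref{thm:exp} does not cover the
relativized quantifier, for which we have not determined the exact complexity. Nor
do we know how many priorities an automaton for $\aall s\,\varphi$ needs, in terms
of the number used for $\varphi$.

\end{document}
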